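# Spatially Coupled Ensembles Saturate Exponentially Fast under Belief Propagation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the speed of threshold saturation for the spatially coupled $(d_l,d_r,L,w)$ ensemble on binary-input memoryless output-symmetric channels. The belief propagation threshold was known to lie within $O(1/w)$ of its limit, and numerical evidence suggested exponential convergence. We prove exponential convergence, with explicit constants, for all degrees $3\le d_l<d_r$ and all channel families.

For a fixed design rate we also prove a matching converse. The worst-case gap to capacity of a long chain is $\exp(-\Theta(1+\min\{d_r,w/d_r\}))$. Hence a coupling width of order $\log^2(1/\delta)$ is necessary and sufficient for a universal gap $\delta$.

The limiting threshold is the potential threshold. We show that for general degrees it cannot be replaced by the area threshold.

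## I. Introduction

### A. Historical Perspective

Spatially coupled codes go back to the convolutional LDPC codes of Felström and Zigangirov [2]. Density evolution (DE) computations [3] showed that their belief propagation (BP) thresholds far exceed those of the underlying block codes. The explanation is *threshold saturation*: as the coupling width $w$ grows, the BP threshold of the chain rises to a threshold associated with optimal (MAP) decoding of the uncoupled ensemble.

A large width has a price, since the rate loss of a chain of length $2L+1$ is proportional to $w/L$. The speed of convergence in $w$ therefore governs how large a code must be to come within a given distance of capacity.

### B. Prior Results for the Binary Erasure Channel

Kudekar, Richardson, and Urbanke proved saturation for the binary erasure channel (BEC) in [4]. They also observed small "wiggles" which keep the threshold below its limit and shrink very quickly with $w$. Saturation for general scalar recursions is treated in [5], [6]. For a chain of Curie–Weiss models, Hassani, Macris, and Urbanke [7] derived exponentially small wiggles by a non-rigorous analysis. To our knowledge, no exponential bound has been proved for the coupled LDPC ensemble, even on the BEC.

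### C. Prior Results for General Binary-Input Memoryless Output-Symmetric Channels

For general binary-input memoryless output-symmetric (BMS) channels, the main theorem of [1] places the coupled BP threshold within $O(w^{-1/2})$ of the *area threshold*. It requires "admissible" parameters, and in particular large degrees. Among the problems left open there are exponential convergence in $w$, the speed of convergence to capacity, and the removal of the degree restrictions.

Kumar, Young, Macris, and Pfister [8] proved saturation to the *potential threshold* for general degree distributions. Their sufficient width is inversely proportional to an energy gap, which gives convergence of order $1/w$. This is the best rate we know of. Giurgiu, Macris, and Urbanke [9] showed that coupling preserves the MAP threshold when the check degree is even. Recent work extends saturation to other ensembles and geometries [10]–[12].

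### D. Main Results and Consequences

We prove three results.

1. For all degrees and all channel families, the BP threshold is at most $16(d_r-1)^6\,2^{-w/(15d_r)}$ below the potential threshold (Theorem 6).
2. At a fixed rate, the exponent of the worst-case gap to capacity is of order $\min\{d_r,w/d_r\}$ (Theorem 7). The width needed for a gap $\delta$ is thus $\Theta(\log^2(1/\delta))$, whereas the earlier bounds are polynomial in $1/\delta$.
3. For every $d_l\ge3$ and all large $d_r$, there is a channel family whose area threshold is far above the MAP threshold (Theorem 9). So the degree restrictions in [1] cannot simply be dropped.

Several tools are borrowed. The potential, and its use in the upper bound of Theorem 6, come from [5], [8]. Our main estimate shifts a fixed point by one section along a high-order interpolation polynomial. Gelfreich and Vieiro [14] used such interpolation to prove Neishtadt's exponential averaging theorem [13] for near-identity maps. The converse in Theorem 7 combines Lazutkin's idea of following separatrices to a complex singularity (see [15]) with an argument of Ushiki [16].

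### E. Outline

Sections II and III set up the uncoupled and coupled systems. Section IV states the results and derives Theorem 6 from a saturation theorem and an existence theorem. The remaining proofs are in the appendices.

## II. Uncoupled Systems

Throughout, $3\le d_l<d_r$ and $\alpha=d_l/d_r$.

### A. Densities and Functionals

We use the notation of [1]. A *density* is identified with its $|D|$-distribution, a probability measure on $[0,1]$. We write $\mathsf a\prec\mathsf b$ if $\mathsf b$ is degraded with respect to $\mathsf a$, with equality allowed. The perfect and useless densities are $\Delta_{+\infty}$ and $\Delta_0$. The entropy and Bhattacharyya functionals are $H$ and $\mathfrak B$.

We use the following standard facts [1, Sec. II], [17, Ch. 4].

- The densities form a compact space under weak convergence. The operations $\circledast,\boxast$ and the functionals $H,\mathfrak B$ are continuous on it, the order $\prec$ is closed, and monotone sequences converge.
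- Both convolutions, and convex combinations, preserve $\prec$.
- $\mathfrak B(\mathsf a\circledast\mathsf b)=\mathfrak B(\mathsf a)\mathfrak B(\mathsf b)$, $\ \mathfrak B(\mathsf a\boxast\mathsf b)\le\mathfrak B(\mathsf a)+\mathfrak B(\mathsf b)$, and $\mathfrak B^2\le H\le\mathfrak B$.
- The duality rule holds: $H(\mathsf a\circledast\mathsf b)+H(\mathsf a\boxast\mathsf b)=H(\mathsf a)+H(\mathsf b)$.

Extend the convolutions bilinearly to complex measures. The total variation norm $\|\cdot\|$ is submultiplicative for both. The moments $m_k(\mathsf a)=\int z^{2k}\,\mathsf a(dz)$, $k\ge0$, are multiplicative under $\boxast$, and

$$H(\mathsf a)=\sum_{k\ge1}\kappa_k\big(m_0(\mathsf a)-m_k(\mathsf a)\big),\qquad \kappa_k=\frac1{2k(2k-1)\ln2},\qquad\sum_{k\ge1}\kappa_k=1 .$$

The duality rule gives

$$\langle\mathsf a,\mathsf b\rangle:=H(\mathsf a\circledast\mathsf b)=\sum_{k\ge1}\kappa_k\big(m_0(\mathsf a)-m_k(\mathsf a)\big)\big(m_0(\mathsf b)-m_k(\mathsf b)\big).\tag{1}$$

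An *increment* is a difference $\nu=\mathsf a'-\mathsf a$ of densities with $\mathsf a\prec\mathsf a'$. It has $m_0(\nu)=0$ and $m_k(\nu)\le0$, and its convolution with a density is again an increment. For increments $\nu,\nu'$ and any complex measure $\mathsf b$, the series above give

$$\langle\nu,\nu'\rangle\ge0,\qquad|\langle\mathsf b,\nu\rangle|\le\|\mathsf b\|H(\nu),\qquad|H(\mathsf b\boxast\nu)|\le\|\mathsf b\|H(\nu).\tag{2}$$

For a density $\mathsf a$ and $k\ge1$, Jensen's inequality gives

$$1-m_k(\mathsf a)\ge1-m_1(\mathsf a)\ge\mathfrak B(\mathsf a)^2.\tag{3}$$

### B. Fixed Points and Thresholds

For a channel $\mathsf c$, put $f(\mathsf v)=\mathsf c\circledast\mathsf v^{\circledast d_l-1}$ and $g(\mathsf u)=\mathsf u^{\boxast d_r-1}$. A *fixed point* (FP) is a density with $\mathsf x=f(g(\mathsf x))$, and we then write $\mathsf y=g(\mathsf x)$. The FP is *nontrivial* if $\mathsf x\ne\Delta_{+\infty}$. Forward DE, started at $\Delta_0$, converges to the most degraded FP $\mathsf x^{\rm BP}(\mathsf c)$.

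**Lemma 1 (Size of Nontrivial FPs).** *A nontrivial FP satisfies $\mathfrak B(\mathsf y)\ge(d_r-1)^{-1/(d_l-2)}$ and $\mathfrak B(\mathsf x)\ge(d_r-1)^{-2}$.*

*Proof.* Both claims follow from $0<\mathfrak B(\mathsf y)\le(d_r-1)\mathfrak B(\mathsf x)\le(d_r-1)\mathfrak B(\mathsf y)^{d_l-1}$. ∎

As in [1], define

$$A(\mathsf x)=H(\mathsf x)+(d_l-1-\alpha)H(\mathsf x^{\boxast d_r})-(d_l-1)H(\mathsf x^{\boxast d_r-1}).$$

A *channel family* $\{\mathsf c_h\}_{h\in[0,1]}$ is ordered by degradation and has $H(\mathsf c_h)=h$. We assume no smoothness.

**Definition 2 (Potential and Area Thresholds).**

$$h^*=\inf\{h:\ \mathsf c_h\text{ has a FP }\mathsf x\text{ with }A(\mathsf x)>0\},\qquad h^A=\sup\{h:\ A(\mathsf x^{\rm BP}(\mathsf c_h))\le0\}.$$

*Discussion:* The area threshold $h^A$ is that of [1] and looks only at the forward FP. The threshold $h^*$ looks at all FPs, so $h^*\le h^A$.

### C. The Potential

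Put $\mathcal F(\mathsf v)=H(\mathsf c\circledast\mathsf v^{\circledast d_l})$ and $\mathcal G(\mathsf u)=d_lH(\mathsf u)-\alpha H(\mathsf u^{\boxast d_r})$. Along paths of measures of total mass one,

$$\tfrac{d}{dt}\mathcal F(\mathsf v)=d_l\langle f(\mathsf v),\dot{\mathsf v}\rangle,\qquad\tfrac d{dt}\mathcal G(\mathsf u)=d_l\langle g(\mathsf u),\dot{\mathsf u}\rangle.\tag{4}$$

The *potential* is $\Psi(\mathsf x,\mathsf y)=\mathcal F(\mathsf y)+\mathcal G(\mathsf x)-d_l\langle\mathsf x,\mathsf y\rangle$. At a FP, the duality rule gives $\Psi(\mathsf x,\mathsf y)=A(\mathsf x)$.

## III. Coupled Systems

### A. Density Evolution for the Coupled Ensemble

For sequences of measures, define

$$(\mathcal M\mathsf x)_j=\frac1w\sum_{k=0}^{w-1}\mathsf x_{j-k},\qquad(\mathcal M^*\mathsf y)_i=\frac1w\sum_{k=0}^{w-1}\mathsf y_{i+k}.$$

**Definition 3 (DE of the $(d_l,d_r,L,w)$ Ensemble).** Set $\mathsf x_i=\Delta_{+\infty}$ for $|i|>L$. One round of DE consists of the two updates

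$$\mathsf y_j=g((\mathcal M\mathsf x)_j),\qquad\mathsf x_i=f((\mathcal M^*\mathsf y)_i)\quad(|i|\le L).\tag{5}$$

Forward DE starts from $\mathsf x_i=\Delta_0$ for $|i|\le L$. It *succeeds* if every $\mathsf x_i$ tends to $\Delta_{+\infty}$, and *fails* otherwise. The threshold $h^{\rm BP}(L,w)$ is the supremum of the $h$ for which it succeeds on $\mathsf c_h$. This is nonincreasing in $L$, and we denote its limit by $h^{\rm BP}(\infty,w)$. For the BEC we write $\epsilon^{\rm BP}$.

The design rate of the ensemble is at least $1-\alpha-\alpha(w+1)/(2L+1)$ for $w\le L$ [4].

### B. The Potential along Density Evolution

The coupled potential is

$$\Psi(\mathsf x,\mathsf y)=\sum_{i=-L}^L\mathcal F((\mathcal M^*\mathsf y)_i)+\sum_{j=-L}^{L+w-1}\Big[\mathcal G((\mathcal M\mathsf x)_j)-d_l\langle(\mathcal M\mathsf x)_j,\mathsf y_j\rangle\Big].$$

It vanishes at the trivial FP. The uncoupled system is the case $L=0$, $w=1$.

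**Lemma 4 (Ascent).** *Suppose that $(\mathsf x,\mathsf y)$ satisfies one of the equations (5), and that the other update either degrades all sections or upgrades all sections. Then DE converges monotonically to a FP whose potential is at least $\Psi(\mathsf x,\mathsf y)$.*

*Proof.* Convergence follows from monotonicity. Suppose that $\mathsf y=g(\mathcal M\mathsf x)$, and move along the segment $\mathsf x^t$ from $\mathsf x$ to its update $\mathsf x'$. By (4), the derivative of $\Psi$ is

$$d_l\sum_j\big\langle g((\mathcal M\mathsf x^t)_j)-g((\mathcal M\mathsf x)_j),\ (\mathcal M(\mathsf x'-\mathsf x))_j\big\rangle .$$

Either both arguments are increments or both are negatives of increments. So the derivative is nonnegative by (2). The update of $\mathsf y$ is treated in the same way, using $\sum_j\langle(\mathcal M\mathsf x)_j,\mathsf y_j\rangle=\sum_i\langle\mathsf x_i,(\mathcal M^*\mathsf y)_i\rangle$. ∎

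**Lemma 5 (Changing the Channel).** *Consider the uncoupled system and channels $\mathsf c\prec\mathsf c'$.*

(i) *If $\mathsf x$ is a nontrivial FP for $\mathsf c$, then $\mathsf c'$ has a FP $\mathsf x'$ with $A(\mathsf x')\ge A(\mathsf x)+(d_r-1)^{-6}H(\mathsf c'-\mathsf c)$.*

(ii) $A(\mathsf x^{\rm BP}(\mathsf c'))\le A(\mathsf x^{\rm BP}(\mathsf c))+H(\mathsf c'-\mathsf c)$.

(iii) $A(\mathsf x^{\rm BP}(\mathsf c))\ge H(\mathsf c)-\alpha H(\mathsf c^{\boxast d_r})$.

*Proof.* Replacing $\mathsf c$ by $\mathsf c'$ raises $\Psi(\mathsf x,\mathsf y)$ by $\langle\mathsf y^{\circledast d_l},\mathsf c'-\mathsf c\rangle$. By (1) and (3), this lies between $\mathfrak B(\mathsf y)^{2d_l}H(\mathsf c'-\mathsf c)$ and $H(\mathsf c'-\mathsf c)$.

For (i), run DE for $\mathsf c'$ from $\mathsf x$. Apply Lemmas 4 and 1, noting that $2d_l/(d_l-2)\le6$. For (ii), run DE for $\mathsf c$ from $\mathsf x^{\rm BP}(\mathsf c')$. It decreases to $\mathsf x^{\rm BP}(\mathsf c)$, and Lemma 4 applies. For (iii), apply Lemma 4 to the pair $(\mathsf c,\Delta_0)$, whose potential is the stated bound. ∎

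## IV. Main Results

### A. Main Result

Set

$$\eta=16\cdot2^{-w/(15d_r)}.$$

**Theorem 6 (BP Threshold of the Coupled Ensemble).** *For all $3\le d_l<d_r$, all $w\ge1$, all $L$, and every channel family,*

$$h^*-(d_r-1)^6\eta\ \le\ h^{\rm BP}(\infty,w)\ \le\ h^{\rm BP}(L,w),\qquad\text{and}\qquad h^{\rm BP}(\infty,w)\le h^*.$$

*Discussion:* The theorem identifies $h^*$ as $\lim_{w\to\infty}h^{\rm BP}(\infty,w)$. By [8], it is therefore the potential threshold defined there. For even $d_r$ it is also the uncoupled MAP threshold, by [8, Lemma 32] and [9].

For admissible degrees and smooth families, the main theorem of [1] identifies the same limit as $h^A$. In that theorem, the error term of order $w^{-1/2}$ can thus be replaced by $(d_r-1)^6\eta$. None of these identifications is used in our proofs.

### B. Extensions

**Theorem 7 (Gap to Capacity).** *Fix a rational $\alpha\in(0,1)$. There is a constant $C=C(\alpha)$ such that the following holds for all degrees with $d_l=\alpha d_r\ge3$ and all $w\ge1$. Put $m=\min\{d_r,w/d_r\}$.*

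(i) *For every $L$, DE succeeds on every BMS channel of entropy less than $\alpha-Ce^{-m/C}$.*

(ii) *On the BEC, $\epsilon^{\rm BP}(\infty,w)\le\alpha-C^{-1}e^{-Cm}$.*

*Discussion:* Part (i) and Theorem 6 give $h^*\ge\alpha-Ce^{-d_r/C}$. For the BEC and large degrees, part (ii) then gives $h^*-h^{\rm BP}(\infty,w)\ge e^{-O(1+w/d_r)}$ as long as $w$ is at most a small multiple of $d_r^2$. In this range the exponent $w/d_r$ in Theorem 6 has the right order. The constant in (ii) comes from a compactness argument and is not explicit.

**Corollary 8 (Cost of a Universal Gap).** *Fix $\alpha$ and let $\delta\to0$. There is an ensemble with*

$$d_r=O(\log\tfrac1\delta),\qquad w=O(\log^2\tfrac1\delta),\qquad L=O(\tfrac1\delta\log^2\tfrac1\delta)$$

*whose design rate is at least $1-\alpha-\delta$ and for which DE succeeds on every BMS channel of capacity at least $1-\alpha+\delta$. Conversely, $\epsilon^{\rm BP}(\infty,w)\ge\alpha-\delta$ forces $d_r=\Omega(\log\frac1\delta)$ and $w=\Omega(\log^2\frac1\delta)$.*

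*Proof.* By Theorem 7, a value of $m$ of order $\log(1/\delta)$ is sufficient and necessary. Note that $d_r\ge m$ and $w\ge m^2$. The rate bound in Section III-A determines $L$. ∎

**Theorem 9 (The Area Threshold Can Be Too Large).** *Fix $d_l\ge3$, let $d_r\to\infty$, and put $\nu=d_r^{-1/(2d_l)}$. Consider the family of channels which erase a bit with probability $t\in[0,1]$ and flip an unerased bit with probability $\nu t$. Then*

$$h^*=o(1/d_r),\qquad h^{\rm MAP}=o(1/d_r),\qquad h^A=\Omega(1/d_r),$$

*where $h^{\rm MAP}$ is the MAP threshold of the uncoupled ensemble.*

*Discussion:* For these regular ensembles, neither the coupled BP threshold nor the MAP threshold equals $h^A$. In particular, the Maxwell conjecture in the form $h^{\rm MAP}=h^A$ does not hold for all regular ensembles and all BMS families. The reason is that the erasures determine the forward FP, while the much rarer errors already defeat the MAP decoder.

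Theorem 7 is proved in Appendices C and D, and Theorem 9 in Appendix E.

### C. Proof of Main Result – Theorem 6

**Definition 10 (Front).** A *front* is a solution $(\mathsf x_i)_{i\in\mathbb Z}$ of (5) on all of $\mathbb Z$ with $\mathsf x_i\prec\mathsf x_{i+1}$. Its limits $\mathsf x_\pm$ as $i\to\pm\infty$ are FPs of the uncoupled system.

The proof has two ingredients. They are established in Appendices A and B.

**Theorem 11 (Saturation).** *If $w\ge30d_r$, then every front satisfies $|A(\mathsf x_+)-A(\mathsf x_-)|\le\eta$.*

**Theorem 12 (Existence of a Front).** *If DE fails on $\mathsf c$ for some $L$, then some channel $\mathsf c'\prec\mathsf c$ has a front with $\mathsf x_-=\Delta_{+\infty}$ and $\mathsf x_+\ne\Delta_{+\infty}$.*

*Proof of Theorem 6.* For $w<30d_r$ the lower bound is trivial. Otherwise, suppose that DE fails on $\mathsf c_h$. By Theorems 11 and 12, some $\mathsf c'\prec\mathsf c_h$ has a nontrivial FP with $A\ge-\eta$. By Lemma 5(i), every $\mathsf c_{h'}$ with $h'>h+(d_r-1)^6\eta$ has a FP with $A>0$. Hence $h\ge h^*-(d_r-1)^6\eta$.

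For the upper bound, let $h>h^*$. By Lemma 5(i), $\mathsf c_h$ has a FP $\mathsf x$ with $A(\mathsf x)>0$. Place $\mathsf x$ in every section of $[-L,L]$ and update $\mathsf y$. The coupled potential is then $(2L+1)A(\mathsf x)-O(wd_l)$, which is positive for large $L$. Since the boundary is perfect, DE upgrades this constellation. By Lemma 4 it converges to a FP of positive potential, which is nontrivial. Forward DE stays degraded with respect to this FP, so it fails. ∎

### D. Conclusion and Outlook

Threshold saturation is exponentially fast for every regular ensemble with $d_l\ge3$ and positive rate, on every BMS channel family. At a fixed rate, the exponent of the gap to capacity is now known up to a constant factor. Three questions remain.

*Fixed Degrees:* We have no lower bound on $h^*-h^{\rm BP}(\infty,w)$ when the degrees are fixed and $w\to\infty$. Our converse controls this difference only for $w=O(d_r^2)$.

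*Small Widths:* The constants in Theorem 6 are too weak to explain the good performance of $w=2$ or $3$.

*Odd Check Degrees:* We have not shown that $h^*$ equals the uncoupled MAP threshold for odd $d_r$.

## Appendix A. Saturation – Theorem 11

Let $n=\lfloor w/(30d_r)\rfloor\ge1$. For the given front write $\mathsf u=\mathcal M\mathsf x$, $\mathsf y=g(\mathsf u)$, and $\mathsf v=\mathcal M^*\mathsf y$, so that $\mathsf x=f(\mathsf v)$. All four sequences are nondecreasing. Let $\nabla\mathsf a_i=\mathsf a_{i+1}-\mathsf a_i$.

*High differences are small.* Put

$$a_k=\frac1{k!}\sup_i\max\{\|\nabla^k\mathsf u_i\|,\|\nabla^k\mathsf v_i\|\},\qquad a_0=1 .$$

The averages telescope:

$$\nabla\mathsf u_j=(\mathsf x_{j+1}-\mathsf x_{j+1-w})/w,\qquad\nabla\mathsf v_i=(\mathsf y_{i+w}-\mathsf y_i)/w .$$

Either convolution $*$ obeys the Leibniz rule $\nabla^k(\mathsf a*\mathsf b)_i=\sum_j\binom kj\nabla^j\mathsf a_i*\nabla^{k-j}\mathsf b_{i+j}$. Therefore $(k+1)a_{k+1}$ is at most $2/w$ times the coefficient of $s^k$ in $(\sum_ja_js^j)^{d_r-1}$.

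At $s=w/(6d_r)$, the partial sums $S_K=\sum_{k\le K}a_ks^k$ thus satisfy $S_{K+1}\le1+S_K^{d_r-1}/(3d_r)$. Since $(1+1/d_r)^{d_r-1}<3$, induction gives

$$\sum_{k\ge1}a_k\Big(\frac w{6d_r}\Big)^k\le\frac1{d_r}.\tag{6}$$

*Interpolation.* Define $\mathsf X_i(t)=\sum_{k=0}^n\binom tk\nabla^k\mathsf x_i$, and define $\mathsf Y,\mathsf U,\mathsf V$ from $\mathsf y,\mathsf u,\mathsf v$ in the same way. These measures have mass one. They satisfy $\mathsf U=\mathcal M\mathsf X$ and $\mathsf V=\mathcal M^*\mathsf Y$, and $\mathsf X_i(k)=\mathsf x_{i+k}$ for $0\le k\le n$.

For complex $|t|\le4n$ and $k\le n$ we have $|\binom tk|\le(5n)^k/k!$. Since $5n\le w/(6d_r)$, (6) bounds $\|\mathsf V_i(t)-\mathsf v_i\|$ and $\|\mathsf U_i(t)-\mathsf u_i\|$ by $1/d_r$. Applying this also at $t=j-i$, we get

$$\|\mathsf V_i(t)-\mathsf v_j\|,\ \|\mathsf U_i(t)-\mathsf u_j\|\le2/d_r\qquad(|t|\le4n,\ i\le j\le i+n).\tag{7}$$

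On $[0,1]$, each $\binom tk$ has total variation at most $1$. Also, $\nabla^k$ is a combination of shifts of $\nabla$ with total absolute weight $2^{k-1}$. Hence

$$\dot{\mathsf V}_i(t)=\sum_{k=0}^{n-1}\lambda_k(t)\nabla\mathsf v_{i+k},\qquad\sum_k\int_0^1|\lambda_k|\,dt\le2^n,\tag{8}$$

and the same holds for the other three interpolants.

*Shifting the front.* Put $\psi_i(t)=\mathcal F(\mathsf V_i)+\mathcal G(\mathsf U_i)-d_l\langle\mathsf U_i,\mathsf Y_i\rangle$. Then $\psi_i(1)=\psi_{i+1}(0)$, and $\psi_i(0)\to A(\mathsf x_\pm)$ as $i\to\pm\infty$.

Differentiate with (4), sum over $i\in\mathbb Z$, and use $\sum_i\langle\mathsf U_i,\dot{\mathsf Y}_i\rangle=\sum_i\langle\mathsf X_i,\dot{\mathsf V}_i\rangle$. All sums converge absolutely by (2) and (8), because the entropies of the increments of a monotone sequence add up to at most $1$. We obtain

$$A(\mathsf x_+)-A(\mathsf x_-)=d_l\int_0^1\sum_i\Big[\langle f(\mathsf V_i)-\mathsf X_i,\dot{\mathsf V}_i\rangle-H\big((g(\mathsf U_i)-\mathsf Y_i)\boxast\dot{\mathsf U}_i\big)\Big]dt.\tag{9}$$

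*The residuals are interpolation errors.* Let $\phi$ be holomorphic with $|\phi|\le\beta$ on $|t|\le4n$, and let $\pi$ be its interpolation polynomial at $0,\dots,n$. Put $\omega(t)=\prod_{k=0}^n(t-k)$. Hermite's formula reads

$$\phi(t)-\pi(t)=\frac1{2\pi i}\oint_{|\zeta|=4n}\frac{\omega(t)\phi(\zeta)}{\omega(\zeta)(\zeta-t)}\,d\zeta .$$

For $t\in[0,1]$ it gives

$$|\phi(t)-\pi(t)|\le\varepsilon_n\beta,\qquad\varepsilon_n=\frac{n!}{4(4n-1)(3n)^n}\le\frac e{12}\,8^{-n}.\tag{10}$$

The last step uses $n!\le e\sqrt n\,(n/e)^n$ and $3e>8$.

For $i\le j<i+n$, apply (10) to $\phi(t)=\langle f(\mathsf V_i(t)),\nabla\mathsf v_j\rangle$. Its interpolation polynomial is $\langle\mathsf X_i(t),\nabla\mathsf v_j\rangle$. Expanding $f$ around $\mathsf v_j$ and using (2) and (7), we may take

$$\beta_j=\sum_{q=0}^{d_l-1}\binom{d_l-1}q\Big(\frac2{d_r}\Big)^{d_l-1-q}H(\mathsf v_j^{\circledast q}\circledast\nabla\mathsf v_j).$$

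Factor the difference of powers and use (2). This gives

$$(q+1)H(\mathsf v_j^{\circledast q}\circledast\nabla\mathsf v_j)\le H(\mathsf v_{j+1}^{\circledast q+1})-H(\mathsf v_j^{\circledast q+1}).$$

The right side telescopes in $j$, so $\sum_j\beta_j\le(1+2/d_r)^{d_l}/d_l\le e^2/d_l$.

For the second term of (9), take $\phi(t)=H(g(\mathsf U_i(t))\boxast\nabla\mathsf u_j)$ and expand around $\mathsf u_{j+1}$. Since $m_k(\mathsf u_{j+1})\le m_k(\mathsf u_j)$,

$$(q+1)H(\mathsf u_{j+1}^{\boxast q}\boxast\nabla\mathsf u_j)\le H(\mathsf u_{j+1}^{\boxast q+1})-H(\mathsf u_j^{\boxast q+1}).$$

The corresponding bounds $\beta_j$ therefore add up to at most $e^2/d_r$.

Combining (8), (9), and (10),

$$|A(\mathsf x_+)-A(\mathsf x_-)|\le d_l\,2^n\varepsilon_n\Big(\frac{e^2}{d_l}+\frac{e^2}{d_r}\Big)\le\frac{e^3}6\,4^{-n}\le4^{1-n}\le\eta.\qquad∎$$

## Appendix B. Existence of a Front – Theorem 12

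Fix an integer $N\ge1$ and put $\phi_i=\min\{1,\max\{0,i/N\}\}$. Run DE on all of $\mathbb Z$, starting from $\Delta_0$, with channel $\phi_i\mathsf c+(1-\phi_i)\Delta_{+\infty}$ in section $i$. The limit $\mathsf x^N$ is nondecreasing in $i$ and is perfect for $i\le0$.

The nontrivial FP of the finite chain, translated into the region $i\ge N$, is upgraded with respect to every iterate. So $\lim_{i\to\infty}\mathsf x^N_i$ is a nontrivial uncoupled FP. By Lemma 1 there is a first index $i_N$ with $\mathfrak B(\mathsf x^N_{i_N})\ge b:=\frac12(d_r-1)^{-2}$.

Translate $i_N$ to $0$. By compactness, pass to a subsequence along which every section converges and $\phi_{i_N}\to\phi$. Neighboring values of $\phi_i$ differ by at most $1/N$. The limit is therefore a front for $\mathsf c'=\phi\mathsf c+(1-\phi)\Delta_{+\infty}\prec\mathsf c$.

This front has $\mathfrak B(\mathsf x_{-1})\le b\le\mathfrak B(\mathsf x_0)$. Thus $\mathsf x_+$ is nontrivial, and $\mathsf x_-$ is trivial by Lemma 1. ∎

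## Appendix C. Approach to Capacity – Theorem 7(i)

By enlarging $C$, we may assume that $d_r$ is large, that $w\ge30d_r$, and that $\eta\le\alpha/4$. Suppose that DE fails on $\mathsf c$. Theorems 11 and 12 give a nontrivial FP $\mathsf x$ with $H(\mathsf x)\le H(\mathsf c)$ and $A(\mathsf x)\ge-\eta$.

As in the negativity lemma of [1], write $m_k=m_k(\mathsf x)$ and

$$A(\mathsf x)=H(\mathsf x)-\alpha H(\mathsf y)+(d_l-1-\alpha)\sum_k\kappa_k(1-m_k)m_k^{d_r-1}.\tag{11}$$

The last term is at most $\alpha/e$, because $(1-z)z^{d_r-1}\le1/(e(d_r-1))$ on $[0,1]$. By Lemma 1, $H(\mathsf y)\ge\mathfrak B(\mathsf y)^2\ge0.9$ for large degrees. Hence $A(\mathsf x)\le H(\mathsf x)-\alpha/2$, and so $H(\mathsf x)\ge\alpha/4$.

Now (3) gives $m_k^{d_r-1}\le\rho:=e^{-\alpha^2(d_r-1)/16}$ for all $k\ge1$. In particular, $H(\mathsf y)\ge1-\rho$. Substituting in (11),

$$H(\mathsf c)\ge H(\mathsf x)\ge\alpha-\eta-(d_l+1)\rho.\qquad∎$$

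## Appendix D. Converse – Theorem 7(ii)

### A. Reduction to a Planar Recursion

Write $\mathrm{gap}=\alpha-\epsilon^{\rm BP}(\infty,w)$ and $\tau=d_l/w$. Define

$$F(p)=\Big(1-\frac p{d_l}\Big)^{d_l-1},\qquad G(s)=\Big(1-\frac s{d_r}\Big)^{d_r-1},$$

and consider the recursion

$$s_j=s_{j-1}+\tau F(p_j),\qquad p_{j+1}=p_j-\tau G(s_j).\tag{12}$$

**Lemma 13 (Obstruction).** *Let (12) hold for $1\le j\le n$, where $n\le(w+1)/2$, with real $p_j<d_l$ and $s_j<d_r$. Put $\delta=p_{n+1}$ and $\xi=F(p_n)$. If $s_0\le0$ and*

$$\frac2\xi e^{-s_n/2}+d_le^{-d_l\xi/4}\le\frac\delta2,$$

*then $\mathrm{gap}\ge\alpha(1-e^{-\delta/4})$.*

*Proof.* Define nondecreasing erasure probabilities by $x_i=0$ for $i\le0$ and $x_i=\alpha F(p_{\min\{i,n\}})$ for $i\ge1$. Put

$$\hat s_j=d_r(\mathcal Mx)_j,\qquad\hat p_i=\tau\sum_{j=i}^{i+w-1}G(\hat s_j).$$

One round of DE on BEC$(\epsilon)$ maps $x_i$ to $\epsilon F(\hat p_i)$. We have

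- $\hat s_j\ge s_j$ for $1\le j\le n$;
- $\hat s_j\ge s_n+(j-n)\tau\xi$ for $n<j\le w$;
- $\hat s_j\ge d_l\xi/2$ for $j\ge w$.

Since $G(s)\le e^{-s/2}$ on $[0,d_r]$, the indices $j>n$ contribute at most $\delta/2$ to $\hat p_i$. Hence $\hat p_i\le p_i-\delta/2$ for $1\le i\le n$, and $\hat p_i\le\hat p_n$ for $i>n$.

Since $-(\ln F)'\ge1/2$ on $[0,d_l)$, the choice $\epsilon=\alpha e^{-\delta/4}$ gives $\epsilon F(\hat p_i)\ge x_i$ for all $i$. Now replace the part of $x$ to the right of $n+w$ by the mirror image of the part to the left. The result is a nonzero, finitely supported constellation which DE does not decrease. So DE fails on every chain containing it. ∎

**Lemma 14 (Ushiki's Argument [16]).** *Let $\Gamma_1,\Gamma_2:\mathbb C\to\mathbb C^2$ be injective holomorphic immersions whose images share uncountably many points. Then $\Gamma_1=\Gamma_2\circ\psi$ for an affine map $\psi$.*

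*Proof.* Glue two copies of $\mathbb C$ at those parameters where the germs of the two curves coincide. By the identity theorem, such parameters exist and the result is a connected Hausdorff Riemann surface. It is not compact, since it carries nonconstant holomorphic functions. It contains a copy of $\mathbb C$, so by uniformization it is $\mathbb C$ or $\mathbb C\setminus\{0\}$. Injective entire functions are affine. Hence the surface is $\mathbb C$, and each copy fills it. ∎

Lemma 5(iii) and Theorem 6 give

$$\mathrm{gap}\ge\alpha(1-\alpha)^{d_r}.\tag{13}$$

Suppose that Theorem 7(ii) is false. Then $\ln(1/\mathrm{gap})/(1+m)\to\infty$ along some sequence of parameters. By (13), $d_r/(1+m)\to\infty$, so eventually $m=w/d_r=\alpha/\tau$. Thus

$$\mathrm{gap}\to0,\qquad d_r\to\infty,\qquad\tau d_r\to\infty,\qquad\tau\ln(1/\mathrm{gap})\to\infty.$$

We may assume that $\tau$ converges in $[0,\infty]$, and we rule out each possible limit. Below, constants depend only on $\alpha$, and $o(1)$ refers to this sequence.

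### B. The Case of a Positive Limit

If $\tau\to\infty$, apply Lemma 13 with $n=1$, $s_0=0$, and $p_1=1$. Then $\delta\to1$, so the gap is bounded below, a contradiction.

Suppose next that $\tau\to\tau_0\in(0,\infty)$. Then (12) converges to the recursion with $F(p)=e^{-p}$ and $G(s)=e^{-s}$. In the variables $(X,Y)=\tau_0(e^{-p_j},e^{-s_{j-1}})$, this is the automorphism of $\mathbb C^2$ given by

$$Y'=Ye^{-X},\qquad X'=Xe^{Y'}.$$

Both axes consist of fixed points. The eigenvalues are $1,e^{Y}$ at $(0,Y)$ and $1,e^{-X}$ at $(X,0)$. Every real orbit of the limiting recursion has finite limits $s_{-\infty}$ and $p_{+\infty}$, since $p_j$ and $s_j$ are monotone and the other variable then grows at least linearly.

We use two classical facts [19], [20].

- Near a normally hyperbolic line of fixed points, the strong stable (or unstable) manifolds form a smooth foliation. Hence $s_{-\infty}$ and $p_{+\infty}$ are continuous open functions of the initial point.
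- For an automorphism of $\mathbb C^2$, each such manifold is the image of an injective holomorphic immersion of $\mathbb C$.

The real curve $\{s_{-\infty}=0\}$ lies in the strong unstable manifold of $(0,\tau_0)$. The real curve $\{p_{+\infty}=0\}$ lies in the strong stable manifold of $(\tau_0,0)$. If the two curves were equal, Lemma 14 would put the fixed point $(0,\tau_0)$ in the stable manifold of $(\tau_0,0)$, which is absurd. So on some orbit exactly one of the two limits vanishes.

The symmetry $(s_j,p_j)\mapsto(p_{-j},s_{-j})$ exchanges the two limits. We may therefore assume that $s_{-\infty}=0<p_{+\infty}$ or that $s_{-\infty}<0=p_{+\infty}$. By openness, a nearby orbit has $s_{-\infty}<0<p_{+\infty}$.

Take a long finite piece of this orbit. By continuity, far along the sequence, the solution of (12) with the same initial point satisfies Lemma 13 with $\delta$ bounded below. This is again a contradiction.

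### C. The Case $\tau\to0$

Put

$$\Lambda=\min\{\ln(1/\mathrm{gap}),\ \sqrt{d_r/\tau},\ \tau^{-3/2}\},\qquad\delta=e^{-\Lambda/3}.$$

Then $\tau\Lambda\to\infty$, $\Lambda=o(d_r)$, $\tau^2\Lambda\to0$, and $\mathrm{gap}\le e^{-\Lambda}$.

Let $\Phi$ be the composition of the three updates

$$s\leftarrow s+\tfrac\tau2F(p),\qquad p\leftarrow p-\tau G(s),\qquad s\leftarrow s+\tfrac\tau2F(p).$$

Orbits of $\Phi$ give solutions of (12), with $s_j$ the intermediate value of $s$.

We construct a curve of orbits coming from the line $s=0$ and a curve of orbits going to the line $p=\delta$. The smallness of the gap forces them to be extremely close. We continue this closeness to a complex singularity, where it contradicts Lemma 14.

*Step 1: The error of one step.* Put

$$P=(1-s/d_r)^{d_r},\qquad Q=(1-p/d_l)^{d_l},\qquad E=P+Q.$$

The flow $\dot s=F(p)$, $\dot p=-G(s)$ has $\dot Q=FG=-\dot P$, so it conserves $E$. Suppose that $s,p$ are complex, that $|s|,|p|\le d_l/2$, and that $\mu=\tau(|P|+|Q|)$ is small. We claim that

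$$\text{the values of }P\text{ and }Q\text{ after }\Phi\text{ and after time }\tau\text{ of the flow differ by }O(\tau\mu^2|PQ|).\tag{14}$$

Replace $\tau$ by a complex step $t$, with $|t|(|P|+|Q|)$ at most a small constant. Both maps then move $s$ by $O(|tQ|)$ and $p$ by $O(|tP|)$. So they change $P$ and $Q$ by $O(|tPQ|)$. They agree to second order at $t=0$, and (14) follows from the Schwarz lemma.

*Step 2: The tail.* Fix a large absolute constant $b$, and let $N_1=\lceil(\Lambda-b)/\tau\rceil$. Start $\Phi$ at a complex point with $|s^0|\le\tau^2$ and $|p^0-\Lambda|\le20$.

For bounded $\operatorname{Im}p$ and $0\le\operatorname{Re}p\le d_l/2$, we have $|F|,|Q|=O(e^{-\operatorname{Re}p})$. For small $s$, we have $G(s)=1+O(|s|)$. By induction, for $n\le N_1$,

$$|s^n|\le\tau^2+O(e^{n\tau-\Lambda}),\qquad|p^n-p^0+n\tau|=O(\tau^2\Lambda+e^{-b})\le\tfrac12 .$$

Summing (14) gives $E=1+O(\tau^2)$ at step $N_1$.

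Let $\zeta=\ln Q-\ln(1-Q)$. Here $\ln Q=d_l\ln(1-p/d_l)$, and $\ln(1-Q)$ is continued along the orbit from its principal value. At step $N_1$ we have $|\zeta+b+p^0-\Lambda|\le1$. By Rouché's theorem, each value with $|\zeta+b|\le15$ is attained for a unique $p^0$, which depends holomorphically on that value.

*Step 3: The approach to the singularity.* Introduce the coordinates

$$z=(\zeta-i\pi)/\tau,\qquad\mathsf e=\tau(E-1),\qquad\text{so that }Q=(1-e^{-\tau z})^{-1}.$$

In the rectangle $-b-3\le\operatorname{Re}\tau z\le3$, $|\operatorname{Im}\tau z|\le5$, we have $|Q|\asymp|1-Q|\asymp|\tau z|^{-1}$. If $|z|$ is large and $|z\mathsf e|$ is small, then also $|P|\asymp|Q|$ and $\mu\asymp1/|z|$. Along the flow,

$$\dot\zeta=\Big(1-\frac p{d_l}\Big)^{-1}\Big(1-\frac s{d_r}\Big)^{-1}\Big(1+\frac{\mathsf e}{\tau(1-Q)}\Big).$$

Our orbits will follow horizontal lines which avoid $z=0$. Along them $\ln P$ and $\ln Q$ keep bounded imaginary parts, so $|s|+|p|=O(1+|\ln|\tau z||)$. By (14), one step of $\Phi$ then gives

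$$\mathsf e'=\mathsf e+O(|z|^{-4}),\qquad z'=z+1+O\Big(|z\mathsf e|+|z|^{-2}+\frac{1+|\ln|\tau z||}{d_r}\Big).\tag{15}$$

Let $N=\lfloor b/\tau\rfloor$. For $|\operatorname{Re}\tau\theta|\le2$ and $|\operatorname{Im}\tau\theta|\le3\pi/2$, let $\gamma_{-N}(\theta)$ be the point from Step 2 with $z=\theta-N$. For $-N\le n\le0$, put $\gamma_n=\Phi^{n+N}\gamma_{-N}$.

Write $\theta+n=x+iy$ and $x_+=\max\{x,0\}$. Let $\rho$ be the distance from $0$ to the ray $\theta+n-[0,\infty)$. Fix a large constant $K$. We claim that whenever $\rho\ge K(1+x_+)^{2/3}$, the coordinates of $\gamma_n(\theta)$ satisfy

$$|\mathsf e_n|=O(\rho^{-3}),\qquad|z_n-\theta-n|=O(\rho^{-1}+x_+^2\rho^{-3})+o(1),\tag{16}$$

with constants independent of $K$.

The condition on $\rho$ is inherited by all earlier $n$, and initially $\mathsf e=O(\tau^3)=O(\rho^{-3})$. So we can sum (15) inductively.

- The terms $|z|^{-4}$ add up to $O(\rho^{-3})$.
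- The terms $|z|^{-2}$ add up to $O(\rho^{-1})$.
- The terms $|z\mathsf e|$ add up to $O(\rho^{-1}+x_+^2\rho^{-3})$.
- The logarithmic terms add up to $O(1/(\tau d_r))=o(1)$.

For large $K$, these bounds keep $|z_n-\theta-n|\le1/10$ and keep $|z_n\mathsf e_n|$ small. This closes the induction.

*Step 4: Two graphs.* Let $W^u$ be the curve $\gamma_0$ obtained with $s^0=0$.

Steps 1–3 also apply to $\Phi^{-1}$ with the roles of $(s,P,d_r)$ and $(p,Q,d_l)$ exchanged, since they use only the size of the updates and their second-order accuracy. Starting from the line $p=\delta\le\tau^2$, with $|s-\Lambda|\le20$, we obtain a curve $W^s$. It obeys the mirror image of (16) in the coordinate $z^*$ defined by $1-P=(1-e^{-\tau z^*})^{-1}$. Note that $z-z^*=O(|z^*|^2|\mathsf e|)$.

Define

$$\Omega=\{x-iy:\ |x|\le1/\tau,\ \ 2K(1+|x|)^{2/3}\le y\le\pi/\tau\}.$$

Its bottom side $y=\pi/\tau$ is the real interval $|\zeta|\le1$. Apply Rouché's theorem on unit discs. Over $\Omega$ and over the disc $|\zeta|\le3/2$, both curves are holomorphic graphs $\mathsf e=\mathsf e^u(z)$ and $\mathsf e=\mathsf e^s(z)$. Their parameters $\theta^u(z)$ and $\theta^s(z)$ are within distance $1$ of $z$.

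Put $D=\mathsf e^u-\mathsf e^s$. By (16), $|D|\le1$ on $\Omega$.

*Step 5: The real curves are close.* For real $\zeta$ the curves are real graphs $s^u(p)$ and $s^s(p)$. Put $\Delta=s^u-s^s$. By (16) and Cauchy's estimate, $\Delta$ and $\Delta'$ are $O(\tau^2)$.

A zero of $\Delta$ would give a real orbit from the line $s=0$ to a point $(\Lambda+O(1),\delta)$ in $O(\Lambda/\tau)=o(w)$ steps. Lemma 13 would then give $\mathrm{gap}\ge\alpha(1-e^{-\delta/4})>e^{-\Lambda}$, which is false. So $\Delta$ has constant sign.

We now show that its integral over one step is small. Let $\bar s$ be the intermediate value of $s$ in $\Phi$, and $p'$ the new value of $p$. Computing each of the three updates gives $\Phi^*(s\,dp)-s\,dp=dS$, where

$$S=-\tfrac\tau2\big(Q(p)+Q(p')\big)-\tau\big(\bar sG(\bar s)+P(\bar s)\big).$$

For an arc $\ell$ from a point $\mathbf a$ to $\Phi(\mathbf a)$, put $J(\ell)=\int_\ell s\,dp-S(\mathbf a)$. Then $J(\Phi\ell)=J(\ell)$.

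Take real points $\mathbf u\in W^u$ and $\mathbf v\in W^s$ with the same coordinate $p=\xi$ and with $|\zeta|\le1$. Join the starting point of the orbit of $\mathbf u$ to its image by a segment. Transport this segment to an arc $\ell^u$ from $\mathbf u$ to $\Phi\mathbf u$. Define $\ell^s$ in the same way from the end point of the orbit of $\mathbf v$. Evaluating $J$ on the two segments gives

$$J(\ell^u)=\tau+O(\delta),\qquad J(\ell^s)=\tau+O(\delta).$$

The segments are $O(e^{-\Lambda})$-close to segments of the lines $s=0$ and $p=\delta$. Steps 2 and 3 allow complex transverse perturbations of size $\tau^2$. By Cauchy's estimates, the transporting maps therefore have first and second derivatives of size $\tau^{-O(1)}$. Since $\tau^{-O(1)}e^{-\Lambda}\le\delta$, the arcs $\ell^u$ and $\ell^s$ are $O(\delta)$-close in $C^1$ to arcs of $W^u$ and $W^s$.

Let $\sigma$ be the segment from $\mathbf u$ to $\mathbf v$. The integral of $s\,dp$ around the closed contour $\ell^u+\Phi\sigma-\ell^s-\sigma$ equals $J(\ell^u)-J(\ell^s)=O(\delta)$. On $\sigma$ we have $dp=0$. The arc $\Phi\sigma$ has extent $O(|\Delta(\xi)|)$ in $s$ and $O(\tau|\Delta(\xi)|)$ in $p$. Let $\xi'$ be the $p$-coordinate of $\Phi\mathbf u$, so that $\xi-\xi'\asymp\tau$. We conclude that

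$$\Big|\int_{\xi'}^\xi\Delta\,dp\Big|=O(\tau\Delta(\xi)^2+\delta).$$

Since $\Delta$ has constant sign, $|\Delta'|\le1$, and $|\Delta(\xi)|\le\xi-\xi'$, the left side is at least $\Delta(\xi)^2/2$. Hence $\Delta(\xi)^2=O(\delta)$. It follows that $|D|\le e^{-\Lambda/7}$ on the bottom side of $\Omega$.

*Step 6: The closeness reaches the singularity.* For $z=x-iy$, consider the harmonic function

$$\phi(z)=\sinh\frac{\pi\tau y}2\cos\frac{\pi\tau x}2-C_1\tau\operatorname{Re}(y+ix)^{2/3}.$$

On the bottom side of $\Omega$, $\phi\le70$. On the vertical sides, $\phi\le0$. On the curved side, $\operatorname{Re}(y+ix)^{2/3}\ge y/(8K)$, so $\phi\le0$ there too if $C_1$ is a large multiple of $K$. The maximum principle gives

$$\ln|D|\le-\Lambda\phi/490\quad\text{on }\Omega.$$

For fixed $z$, we have $\phi/\tau\to\frac\pi2y-C_1\operatorname{Re}(y+ix)^{2/3}$. This limit is positive on an open set $\mathcal O$ containing $-iy$ for all large $y$. Since $\tau\Lambda\to\infty$, we get $D\to0$ on $\mathcal O$.

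*Step 7: The limit.* Use the coordinates $(X,Y)=(\tau Q,\tau P)$. At points with $s,p=o(d_r)$, the map $\Phi$ converges locally uniformly to the automorphism $\Phi_0$ of $\mathbb C^2$ given by

$$Y\leftarrow Ye^{-X/2},\qquad X\leftarrow Xe^Y,\qquad Y\leftarrow Ye^{-X/2}.$$

By (16), for each fixed $k\ge0$ the maps $\gamma_{-k}$ are uniformly bounded on $\operatorname{Re}\theta\le k-K$. By Montel's theorem, along a subsequence they converge to bounded holomorphic maps $\Gamma_{-k}$ on these half-planes. The limits satisfy $\Gamma_{-k}=\Phi_0\Gamma_{-k-1}$.

Hence $\Gamma^u=\Phi_0^k\Gamma_{-k}$ defines an entire curve, which is the limit of $\gamma_0$. It is bounded on every left half-plane. Since $1/X-z\to0$ for bounded $z$, (16) also gives

$$\theta=\lim_{k\to\infty}\Big[k+1/X\big(\Phi_0^{-k}\Gamma^u(\theta)\big)\Big]$$

locally uniformly. So $\Gamma^u$ is an injective immersion. In the same way, $W^s$ yields an injective entire immersion $\Gamma^s$ which is bounded on every right half-plane.

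Passing to a further subsequence, $\theta^u(z)$ and $\theta^s(z)$ converge. By Step 6,

$$\Gamma^u(\theta^u(z))=\Gamma^s(\theta^s(z))\qquad(z\in\mathcal O),$$

and this point has $X=1/z$. Lemma 14 gives $\Gamma^u=\Gamma^s\circ\psi$ with $\psi$ affine.

Since $|\theta^u(z)-\theta^s(z)|\le2$ on the unbounded set $\mathcal O$, the map $\psi$ is a translation. So $\Gamma^u$ is bounded on all left and all right half-planes. By Liouville's theorem it is constant, which contradicts its injectivity. ∎

## Appendix E. The Area Threshold – Theorem 9

Denote the channel with parameter $t$ by $\mathsf c^t$, and the binary entropy function by $h_2$. For large $d_r$ the family is ordered by degradation, and its entropy runs through $[0,1]$.

*The thresholds $h^*$ and $h^{\rm MAP}$.* Take $t=\nu/d_r$ and $p=\nu t=d_r^{-1-1/d_l}$. For $\mathsf c=\mathrm{BSC}(p)$,

$$H(\mathsf c)\sim\Big(1+\frac1{d_l}\Big)p\log_2d_r,\qquad\alpha H(\mathsf c^{\boxast d_r})\le\alpha h_2(d_rp)\sim p\log_2d_r .$$

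Hence $H(\mathsf c)-\alpha H(\mathsf c^{\boxast d_r})>0$ for large $d_r$. Since $\mathsf c\prec\mathsf c^t$, parts (iii) and (i) of Lemma 5 give

$$h^*\le H(\mathsf c^t)\le t+h_2(p)=o(1/d_r).$$

The same bound holds for $h^{\rm MAP}$, by Gallager's argument [18]. On BSC$(p)$, the conditional entropy of the codeword equals the entropy of the noise minus that of the syndrome. Per bit, this is at least $h_2(p)-\alpha h_2(d_rp)>0$. Degrading the channel only increases it.

*The threshold $h^A$.* On the BEC, an erasure probability $x$ is a FP for the channel parameter

$$\epsilon(x)=\frac{x}{(1-(1-x)^{d_r-1})^{d_l-1}}.$$

For $x=\xi/d_r$ with $\xi$ fixed,

$$d_rA(x)\to a(\xi)=\xi+(d_l-1)\xi e^{-\xi}-d_l(1-e^{-\xi}).$$

We have $a(0)=0$ and $a'(\xi)=e^{-\xi}(e^\xi-1-(d_l-1)\xi)$. This derivative is first negative and then positive. So we can fix $\xi$ with $a(\xi)<0$ and $e^\xi-1>(d_l-1)\xi$.

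The logarithmic derivative

$$\frac{x\epsilon'(x)}{\epsilon(x)}=1-\frac{(d_l-1)(d_r-1)}{\sum_{k=0}^{d_r-2}(1-x)^{-k}}$$

increases with $x$. At $x=\xi/d_r$ it tends to $1-(d_l-1)\xi/(e^\xi-1)>0$. So for large $d_r$ there is no larger FP, and $\xi/d_r$ is the forward FP for $\epsilon=\epsilon(\xi/d_r)=\Theta(1/d_r)$.

Finally, $\mathrm{BEC}(\epsilon)\prec\mathsf c^\epsilon$, and their entropies differ by at most $h_2(\nu\epsilon)=o(1/d_r)$. Lemma 5(ii) gives

$$A(\mathsf x^{\rm BP}(\mathsf c^\epsilon))\le\frac{a(\xi)+o(1)}{d_r}<0 .$$

Therefore $h^A\ge H(\mathsf c^\epsilon)\ge\xi/d_r$. ∎
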